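\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ch}{\hat{\mathbb{C}}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Full support and full measure in Kan's example]{Intermingled basins: full support and full measure in the complex Kan example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kan's skew product over the circle map $u\mapsto Lu$ extends to a skew product of quadratic polynomials on the Riemann sphere, with invariant circles at $0$, $1$ and $\infty$. Fakhari, Homburg and van Strien showed that the three basins are intermingled if $L$ is large and odd and non-resonance conditions hold. We prove this for every $L\ge2$, assuming only that the fiber Lyapunov exponent at $0$ and $1$ is negative. We also show that the three basins together have full measure if $L\ge 5$, or if $L\geq 3$ and the coefficient is real. In that range, which contains Kan's original example, this proves their three conjectures on fiber Fatou and Julia sets.
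\end{abstract}

\maketitle

\section{Introduction}

A map can have several attractors whose basins are so finely mixed that no finite precision in the initial condition determines where an orbit goes. Attractors are meant here in the metric sense of Milnor \cite{Mil85}, so that basins have positive measure but need not contain open sets \cite{AYYK}. Basins are called intermingled if each of them meets every nonempty open set in positive measure. Two questions arise for such a system: whether the basins are intermingled, and whether together they account for almost all orbits.

The standard example is due to Kan \cite{Kan}. With $\T=\R/\Z$ and $0<|\varepsilon|<1$, it is the map
\[
(u,x)\mapsto\big(3u,\;x+\varepsilon\cos(2\pi u)\,x(1-x)\big)
\]
on $\T\times[0,1]$. The two boundary circles are its attractors, and both questions have a positive answer; see \cite{BM} for a complete account.

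Fakhari, Homburg and van Strien \cite{FHS} let the fiber coordinate range over the Riemann sphere. For $\alpha\in\C$ and an integer $L\ge2$, put
\[
a(u)\coloneqq\alpha\cos(2\pi u),\qquad f_u(z)\coloneqq z+a(u)z(1-z),\qquad E(u)\coloneqq Lu \pmod 1,
\]
and define $F:\T\times\Ch\to\T\times\Ch$ by
\begin{equation}\label{e:skew}
F(u,z)\coloneqq\big(E(u),f_u(z)\big).
\end{equation}
We write $(u_n,z_n)=F^n(u,z)=(E^n(u),f^n_u(z))$ for orbits. The circles $\T\times\{p\}$, $p=0,1,\infty$, are invariant.

\begin{remark}
At $u=1/4$ and $u=3/4$ the degree of $f_u$ drops to one, and $F$ is discontinuous at the points $(1/4,\infty)$ and $(3/4,\infty)$. As explained in \cite[Section~3]{FHS}, this prevents one from keeping iterated horizontal curves nearly horizontal, even for large $L$.
\end{remark}

The main theorem of \cite{FHS} says that the basins of the three circles are intermingled and that $F$ is topologically mixing. It assumes that $0<|\alpha|<1$, that the fiber Lyapunov exponent at $0$ and $1$ is negative, that $L$ is odd and sufficiently large, and that the multipliers in two fixed fibers satisfy non-resonance conditions. Whether the three circles attract almost every point is left open. In this connection \cite{FHS} conjectures that for almost every $u$ the fiber Fatou set is the union of the three basins (Conjecture~3.1) and the fiber Julia set has zero area (Conjecture~3.2), and that the fiber Julia set is disconnected for a set of $u$ of positive measure (Conjecture~3.3).

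Theorem~\ref{t:main} below removes all hypotheses except the sign of the Lyapunov exponent. For every $L\ge2$ it gives intermingled basins, a strong form of mixing, and fiber Julia sets that almost surely have uncountably many components. If $L\ge5$, or if $L\ge3$ and $\alpha$ is real, it also gives that almost every point is attracted to one of the three circles, together with Conjectures~3.1 and~3.2. We do not obtain these last statements for $L=2$, or for $L=3,4$ with non-real $\alpha$; see Section~\ref{s:open}.

We use neither cone fields nor smooth linearizations. Intermingling is derived from the argument principle. For the result on full measure we show that its failure would produce an analytic curve that almost entirely avoids the basins. For real $\alpha$ such a curve can be taken real and is excluded directly. For $L\ge5$ it is excluded by a gap in the Fourier spectrum of its iterates.

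Several of the ingredients have a history. From \cite{FHS} we take the use of dense sets of products of multipliers, and the observation that the preimages of $0$ and $1$ run off to infinity at $u=1/4$. That paper also suggests Koebe distortion and escaping critical points as routes to its conjectures. On the real cylinder, full measure is obtained by Bonifant and Milnor \cite{BM} from the expansion of cross-ratios, and in \cite[Section~11.1]{BDV} by iterating horizontal curves around a density point. Our monotone angle and our use of the hyperbolic metric are complex counterparts of the first method, and Lemma~\ref{l:exist} adapts the second. Iterated horizontal curves are also the basic tool for Viana maps \cite{Via}, where compact families of analytic functions enter in \cite{HS}. The use of spectral gaps is modeled on lacunary series and Riesz products \cite{Zyg}.

For independent random iteration, Sumi \cite{Sum} proved almost sure convergence to minimal sets and zero area of Julia sets for generic distributions on holomorphic families, allowing common fixed points. Those results do not apply to \eqref{e:skew}, where the successive maps are not independent and the degree is not constant. Disconnectedness of Julia sets of random quadratic polynomials is studied in \cite{BBR,LZ}.

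\section{Intermingled basins for all expansion factors}\label{s:main}

The multipliers of $f_u$ at $0$ and $1$ are $1+a(u)$ and $1-a(u)$, so both circles have the same fiber Lyapunov exponent. Our only standing assumption is
\begin{equation}\label{e:lyap}
\lambda(\alpha)\coloneqq\int_\T\ln|1+a(u)|\,du<0 .
\end{equation}
By Lemma~\ref{l:lyap} in Appendix~\ref{s:app}, this implies $|1+\alpha|<1$ or $|1-\alpha|<1$. The coordinate change $z\mapsto1-z$ replaces $\alpha$ by $-\alpha$ and exchanges $0$ and $1$. We may and will therefore assume that
\begin{equation}\label{e:norm}
|1+\alpha|<1 .
\end{equation}
In particular $\re\alpha<0$ and $|\alpha|<2$.

For $p=0,1,\infty$ we follow the notation of \cite{FHS}. The basin $W^s(p)$ is the set of $(u,z)$ with $z_n\to p$, and $B^s(p)$ is the support of the restriction of volume to $W^s(p)$. A subscript $u$ denotes the slice of a set over $u$, regarded as a subset of $\Ch$. The Fatou set $\mathcal F_u$ consists of the points near which $\{f^n_u\}$ is normal, and the Julia set $\mathcal J_u$ is its complement. We write $|B|$ for the Lebesgue measure of a set $B$ in $\T$ or $\R$, and we view functions on $\T$ as periodic functions on $\R$.

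\begin{remark}
For real $\alpha$, condition \eqref{e:lyap} means $0<|\alpha|<2$. The condition cannot be dropped. Suppose that $\alpha$ is non-real and $\lambda(\alpha)>0$. For almost every $u$, an orbit with $z_n\to0$ and all $z_n\ne0$ would satisfy $n^{-1}\ln|z_n|\to\lambda(\alpha)$, which is absurd. So $W^s(0)$, and likewise $W^s(1)$, is then a null set.
\end{remark}

We start with local basins. The lemma is a quantitative form of \cite[Lemma~2.3]{FHS}, and for $p=0,1$ it goes back to \cite{Kan}.

\begin{lemma}\label{l:loc}
There are measurable functions $r:\T\to[0,1]$ and $R:\T\to[1,\infty]$ and a constant $C_R$ such that $r>0$ almost everywhere,
\begin{equation}\label{e:tail}
1/R\le|a|,\qquad |\{R>x\}|\le C_R/x\quad\text{for } x>0,
\end{equation}
and the following holds. For $p=0,1$ we have $f^n_u\to p$ uniformly on $\{|z-p|<r(u)\}$, and $f_u^n\to\infty$ uniformly on $\{|z|>R(u)\}$.
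\end{lemma}

\begin{proof}
By monotone convergence we can choose $\varepsilon\in(0,1)$ so that both functions $m_\pm\coloneqq|1\pm a|+\varepsilon|\alpha|$ satisfy $\int\ln m_\pm<0$. We have $|f_u(z)|\le m_+(u)|z|$ if $|z|\le\varepsilon$, and $|f_u(z)-1|\le m_-(u)|z-1|$ if $|z-1|\le\varepsilon$. By Birkhoff's theorem, for almost every $u$ both products $\prod_{k<n}m_\pm(u_k)$ tend to $0$. For these $u$ let $r(u)$ be $\varepsilon$ divided by the supremum of the products over $n\ge0$ and both signs. Put $r=0$ elsewhere.

Next let
\[
R(u)\coloneqq(3+|\alpha|)\sup_{n\ge0}\frac{2^{-n}}{|a(u_n)|}.
\]
If $|z_n|>2^nR(u)$, then $|a(u_n)z_n|>3+|\alpha|$, and so $|z_{n+1}|\ge2|z_n|$. This gives the convergence to $\infty$. The tail estimate follows from $|\{|a|<x\}|\le x/|\alpha|$ and the $E$-invariance of Lebesgue measure, by summing over $n$.
\end{proof}

Call $u$ \emph{typical} if its orbit is dense, $r(u_n)>0$ and $R(u_n)<\infty$ for all $n$, $\limsup r(u_n)>0$ and $\liminf R(u_n)<\infty$. By ergodicity almost every $u$ is typical. For typical $u$, the $\omega$-limit set of a point $(u,z)\in W^s(p)$ is all of $\T\times\{p\}$. So the three circles are metric attractors.

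Over two special base points the fiber dynamics is autonomous. One is $u=0$. The other is
\[
u_*\coloneqq\tfrac12\ \text{ for odd }L,\qquad u_*\coloneqq\tfrac{L}{2(L+1)}\ \text{ for even }L .
\]
Since $E(u_*)=-u_*$ and $a$ is even, $f^n_{u_*}$ is the $n$th iterate of $f_{u_*}$. Moreover
\[
b\coloneqq a(u_*)=-\kappa\alpha\quad\text{for some }\kappa\in[\tfrac12,1].
\]
By \eqref{e:norm}, the point $0$ is attracting and $1$ is repelling for $f_0$, while $1$ is attracting and $0$ is repelling for $f_{u_*}$. Let $A_0$ be the basin of $0$ for $f_0$, and let $A_*$ be the basin of $1$ for $f_{u_*}$.

We use standard facts on quadratic polynomials with an attracting fixed point \cite{Mil06}. The complement of the basin of that fixed point is the closure of the basin of infinity. On the basin of infinity the map is conformally conjugate to $w\mapsto w^2$ on $\{|w|>1\}$. If $\alpha$ is real, then $f_0$ and $f_{u_*}$ are conjugate by real affine maps to logistic maps with parameter in $(1,3)$. In that case every real $f_0$-orbit tends to $0$, tends to $\infty$, or lands on $1$, and negative numbers tend to $\infty$ under $f_{u_*}$.

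Fix $\tau,\rho>0$ and $\nu<1$ such that for $|u|\le\tau$,
\begin{equation}\label{e:near0}
|f_u(z)|\le\nu|z|\ \text{ if }|z|\le\rho,\qquad |f_u(z)|\ge2|z|\ \text{ if }|z|\ge1/\rho .
\end{equation}

\begin{lemma}\label{l:incl}
Let $Q\subset A_0$ be compact and $S>0$. There are $C,\varepsilon>0$ such that $|f^k_u(z)|\le C\nu^k$ for all $z\in Q$, all $k\ge 0$ and all real $u$ with $|u|\le\varepsilon$ and $|L^ku|\le S$.
\end{lemma}

\begin{proof}
Choose $m$ and then $\varepsilon$ so that $|f^m_u|\le\rho$ on $Q$ for $|u|\le\varepsilon$. From time $m$ on, the contraction in \eqref{e:near0} applies as long as $|L^ju|\le\tau$. The number of remaining steps before time $k$ is bounded in terms of $S/\tau$. Each of them multiplies the modulus by a bounded factor.
\end{proof}

We can now state our result. Recall that the likely limit set is the smallest closed set containing the $\omega$-limit set of almost every point.

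\begin{theorem}\label{t:main}
Let $L\ge2$, let $\alpha\in\C$ satisfy $\lambda(\alpha)<0$, and let $F$ be given by \eqref{e:skew}.
\begin{enumerate}
\item For $p=0,1,\infty$ we have $B^s(p)=\T\times\Ch$. So the three basins are intermingled.
\item If $O$ is open and nonempty and $Q\subset\T\times\C$ is compact, then $F^n(O)\supset Q$ for all large $n$. In particular $F$ is topologically mixing.
\item For almost every $u$, the Julia set $\mathcal J_u$ has uncountably many connected components.
\end{enumerate}
Suppose in addition that $L\ge5$, or that $L\ge3$ and $\alpha$ is real.
\begin{enumerate}
\setcounter{enumi}{3}
\item The set $W^s(0)\cup W^s(1)\cup W^s(\infty)$ has full measure, and $\T\times\{0,1,\infty\}$ is the likely limit set. If $L\ge5$, then for every $z\in\Ch$ the point $(u,z)$ lies in one of the three basins for almost every $u$.
\item For almost every $u$ we have $\mathcal F_u=W^s_u(0)\cup W^s_u(1)\cup W^s_u(\infty)$, and $\mathcal J_u$ has zero area.
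\end{enumerate}
\end{theorem}

Parts (4) and (5) are proved in Section~\ref{s:lls}. Parts (1) and (2) rest on one lemma. Call an open set $U\subset\T\times\C$ a \emph{trap} if $F(U)\subset U$ and $U$ is disjoint from $\T\times\{1\}$.

\begin{lemma}\label{l:notrap}
The only trap is the empty set.
\end{lemma}

By Rouch\'e's theorem $F$ is an open map on $\T\times\C$. So the forward orbit of an open set that never meets $\T\times\{1\}$ is a trap. We first collect what the argument principle says about traps.

\begin{lemma}\label{l:wind}
Let $U$ be a trap. Then
\begin{enumerate}
\item $U_0\subset A_0$ and $U_{u_*}\subset A_*$;
\item $U$ is disjoint from $\T\times\{0\}$;
\item every loop in a slice $U_u$ has winding number zero around $0$ and around $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $I$ is an interval and $\mathcal C$ is a Jordan curve with $I\times\mathcal C\subset U$. Then $f^n_u\ne1$ on $\mathcal C$ for $u\in I$. Hence the number $N_n$ of solutions of $f^n_u(z)=1$ inside $\mathcal C$, counted with multiplicity, does not depend on $u\in I$.

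(1) Let $v\in\{0,u_*\}$ and suppose that the inclusion fails over $v$. Then the open set $U_v$ meets the basin of infinity of $f_v$, so it contains an arc of an equipotential. A high even iterate of this arc is a full equipotential $\mathcal C\subset U_v$, which surrounds the filled Julia set. Choose an open interval $I\ni v$ with $I\times\mathcal C\subset U$. Taking $u=v$ gives $N_n=2^n$. For large $n$ there is also $u\in I$ with $a(u_{n-1})=0$. Then $f^n_u$ has degree at most $2^{n-1}$, a contradiction.

(2) Otherwise $U$ contains a segment of $\T\times\{0\}$, and hence the whole circle. But $0\notin A_*$.

(3) Let $\mathcal C\subset U_u$ be a Jordan curve bounding a domain $D$, and take an open interval $I\ni u$ with $I\times\mathcal C\subset U$. Pick $u'\in I$ that is eventually mapped to $0$. By (1), $f^n_{u'}\to0$ uniformly on $\mathcal C$, and hence on $D$. So $N_n=0$ for large $n$, and then for all $n$ because $1$ is fixed. The forward orbit of $I\times D$ is thus a trap, and by (2) the domain $D$ contains neither $0$ nor $1$. A general loop in $U_u$ can be replaced by a nearby polygonal loop, which decomposes into simple ones.
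\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:notrap} for non-real $\alpha$]
Let $U$ be a nonempty trap. Since preimages of $0$ under $E$ are dense, $U_0$ is nonempty. We will find a loop in $U_0$ around $0$.

Put $\mu\coloneqq1+\alpha$, so that $0<|\mu|<1$. The function $1+a$ does not vanish on $\T$. Let $\phi$ be its periodic logarithm given in \eqref{e:phi}, and define
\begin{equation}\label{e:H}
H(t)\coloneqq\sum_{k\ge1}\big(\phi(t/L^k)-\phi(0)\big),\qquad t\in\R .
\end{equation}
The K\oe nigs function of $f_0$ on $A_0$ is
\[
\Phi(z)\coloneqq\lim_{n\to\infty}\mu^{-n}f_0^n(z)=z\prod_{k\ge0}\Big(1-\frac{\alpha}{\mu}f_0^k(z)\Big).
\]
Fix $j\in\Z$. With $u=j/L^n$ we have
\[
\mu^{-n}f^n_u(z)=z\,\prod_{k<n}\frac{1+a(u_k)}{\mu}\,\prod_{k<n}\Big(1-\frac{a(u_k)}{1+a(u_k)}f^k_u(z)\Big).
\]
As $n\to\infty$, the first product tends to $e^{H(j)}$. By Lemma~\ref{l:incl} and dominated convergence, the second tends to the product in the formula for $\Phi$. Since $\Phi(w)=w+O(w^2)$, we obtain
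\begin{equation}\label{e:homocl}
\mu^{-n}\,\Phi\big(f^n_{j/L^n}(z)\big)\to e^{H(j)}\Phi(z)\quad\text{locally uniformly on }A_0 .
\end{equation}

Let $\Omega$ be an $f_0$-invariant neighborhood of $0$ that $\Phi$ maps conformally onto a round disc, and put
\[
V\coloneqq\bigcup_{n\ge0}\mu^{-n}\Phi(U_0\cap\Omega).
\]
This is an increasing union of nonempty open sets, and $\mu V=V$. Let $D$ be a closed disc in $U_0\cap\Omega$. For large $n$ we have $\{j/L^n\}\times D\subset U$, so that $f^n_{j/L^n}(D)\subset U_0\cap\Omega$. Hurwitz's theorem and \eqref{e:homocl} now give $e^{H(j)}V\subset V$.

Thus $\exp^{-1}(V)$ is invariant under translation by the semigroup $\Sigma$ generated by $\pm2\pi i$, $\pm\phi(0)$ and the numbers $H(j)$. The quotient of $\C$ by the lattice $2\pi i\Z+\phi(0)\Z$ is a compact group, and a closed subsemigroup of a compact group is a subgroup. So $\overline\Sigma$ is a group, and $\overline\Sigma=\C$ by Lemma~\ref{l:dense}. For each $\zeta\in\C$, the dense set $\zeta-\Sigma$ meets the open set $\exp^{-1}(V)$. Hence $V\supset\C\setminus\{0\}$.

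By compactness the unit circle lies in one of the sets $\mu^{-n}\Phi(U_0\cap\Omega)$. So $U_0$ contains a Jordan curve around $0$, contradicting Lemma~\ref{l:wind}(3).
\end{proof}

For real $\alpha$ the multipliers are real and produce no rotation. The rotation comes from the nonlinear terms instead. We write $\HH$ for the upper half-plane, and we will use that for real $a=a(u)\ne0$,
\begin{equation}\label{e:crit}
f_u(z)=\frac{(1+a)^2}{4a}-a\big(z-c(u)\big)^2,\qquad c(u)\coloneqq\frac{1+a}{2a}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:notrap} for real $\alpha$]
Let $U$ be a nonempty trap. For a continuous $\gamma:[0,1]\to\C$ with graph in $U$, write $z_n(u)=f^n_u(\gamma(u))$. Such curves exist: take a piece of an iterate of a horizontal segment in $U$. The connected sets $z_n([0,1])$ and $z_{n+1}([0,1])$ intersect, because $a(L^nu)$ has a zero in $[0,1]$.

\emph{Step 1: we may assume that $z_n(u)\in\HH$ for all $n$ and $u$.}
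It suffices to find $\gamma$ for which no $z_n(u)$ is real. All these points then lie in one half-plane, and we can replace $U$ by its mirror image if necessary. If $U$ has no real points, any $\gamma$ will do.

Otherwise there is a real-valued curve $\gamma_0$ as above. Its iterates avoid $0$ and $1$, so they all lie in one component of $\R\setminus\{0,1\}$. By Lemma~\ref{l:wind}(1) this component accumulates at both $0$ and $1$, so it is $(0,1)$. Choose $\varepsilon>0$ such that $\gamma_0+iy$ has its graph in $U$ for $|y|\le\varepsilon$. We claim that $\gamma=\gamma_0+i\varepsilon$ works.

If not, let $n\ge1$ be minimal such that $w(y)\coloneqq f^n_u(\gamma_0(u)+iy)$ is real for some $u$ and some $y\in(0,\varepsilon]$, and fix this $u$. By minimality, each such real value is the image under one fiber map of a non-real point. By \eqref{e:crit} it is larger than $(1+a)^2/4a\ge1$ if $a>0$, and smaller than $(1+a)^2/4a\le0$ if $a<0$, where $a=a(u_{n-1})$. So it lies outside $[0,1]$. As $w(0)\in(0,1)$, there is a least $y_1>0$ with $w(y_1)$ real. Then $w([-y_1,y_1])$ is a loop made of two mirror-image arcs from $w(0)$ to $w(y_1)$, one in each open half-plane. It winds once around $0$ or around $1$, contradicting Lemma~\ref{l:wind}(3).

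\emph{Step 2: a monotone angle.}
For $z\in\HH$ put $\theta(z)\coloneqq\arg\frac{z}{1-z}\in(0,\pi)$. With $a=a(u)$ we have
\[
\frac{f_u(z)}{1-f_u(z)}=\frac{z}{1-z}\Big(1+\frac{a}{1-az}\Big),\qquad \im\frac{a}{1-az}=\frac{a^2\im z}{|1-az|^2}.
\]
So if $z$ and $f_u(z)$ both lie in $\HH$, then
\begin{equation}\label{e:angle}
\theta(f_u(z))-\theta(z)=\arg\Big(1+\frac{a}{1-az}\Big)\in[0,\pi),
\end{equation}
and this is positive if $a\ne0$. Hence $\theta(z_n(u))$ is nondecreasing in $n$ and at least $\theta_0\coloneqq\min\theta\circ\gamma>0$.

Let $Q$ be the closure of $\{z\in A_*\cap\HH : \frac1{10}\le|z|\le\frac12,\ \theta(z)\ge\theta_0\}$. It contains no negative number, since these lie in the open basin of infinity of $f_{u_*}$. It contains no positive number, since $\theta$ tends to $0$ at points of $(0,1)$. So $Q$ is a compact subset of $\HH$, and there is $\eta>0$ such that the increment \eqref{e:angle} with $a=b$ is at least $\eta$ on $Q$.

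Let $\Theta\le\pi$ be the supremum of $\theta(z_n(u))$ over all $n$ and $u$. Choose $n$ and an open interval $I$ on which $\theta(z_n(u))>\Theta-\eta$. Pick $u'\in I$ and $k$ with $L^ku'\in\Z$, so that $z_k(u')\in A_0$. Lemma~\ref{l:incl}, applied from time $k$ on, shows that $z_m(u'+u_*/L^m)\to0$ as $m\to\infty$. So there are $m\ge n$ and $u\in I$ with $E^m(u)=u_*$ and $|z_m(u)|<1/10$.

From time $m$ on, this orbit follows $f_{u_*}$ inside $A_*$ and tends to $1$. As $0<b<2$, we have $|f_{u_*}(z)|<1/2$ for $|z|<1/10$. The orbit therefore visits $Q$, and at the next step its angle exceeds $\Theta$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
We may assume that $O\subset\T\times\C$. By Lemma~\ref{l:notrap}, some iterate of $O$ meets $\T\times\{1\}$ and so contains a segment of it. A later iterate contains $(0,1)$, which is a repelling fixed point of $F$. That iterate contains an open neighborhood $N$ of $(0,1)$ with $F(N)\supset N$. The open sets $F^n(N)$ increase, so it suffices to show that their union $W$ is $\T\times\C$.

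By Montel's theorem, $W_0$ contains every point of $\C$ that is not exceptional for $f_0$. A finite exceptional point is a superattracting fixed point, and so can only be $0$. Thus $W_0\supset\C\setminus\{0\}$.

Let $u\in[0,1)$ and $z\ne0$. Choose a backward orbit $(u/L^k,z_{-k})$ of $(u,z)$. All $z_{-k}$ are nonzero, and by \eqref{e:near0} they stay bounded and do not tend to $0$. So the backward orbit accumulates at a point of $\{0\}\times(\C\setminus\{0\})\subset W$. Since $W$ is open and forward invariant, $(u,z)\in W$.

Finally, there is $v$ with $E(v)=0$ and $a(v)\notin\{0,-1\}$: take $v=0$ if $\alpha\ne-1$, and $v=\lfloor L/2\rfloor/L$ if $\alpha=-1$. The point $(v,1+1/a(v))$ lies in $W$ and is mapped to $(0,0)$. So $W$ contains a segment of $\T\times\{0\}$, and hence the whole circle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
By Lemma~\ref{l:loc} there is a compact set $Q\subset\T\times\C$ that meets $W^s(p)$ in positive measure. Let $O\subset\T\times\C$ be open and nonempty, and take $n$ with $F^n(O)\supset Q$. Then $F^n(O\cap W^s(p))\supset Q\cap W^s(p)$. As $F$ is smooth on $\T\times\C$, it maps null sets to null sets. So $O\cap W^s(p)$ has positive measure.
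\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(3)]
For typical $u$, the complement of $W^s_u(\infty)$ is the nonempty compact set
\[
K_u\coloneqq\{z : |f^n_u(z)|\le R(u_n)\text{ for all }n\ge0\}.
\]
We have $K_u=f_u^{-1}(K_{E(u)})$, and $\C\setminus K_u$ is connected by the maximum principle. Convergence to $\infty$ is locally uniform outside $K_u$. With the identity theorem this gives $\partial K_u\subset\mathcal J_u\subset K_u$. Each component of $K_u$ meets $\partial K_u$, so it suffices to show that $K_u$ has uncountably many components.

By Lemma~\ref{l:escape} below and ergodicity, for almost every $u$ there are infinitely many $n$ such that the critical value of $f_{u_n}$ lies outside $K_{u_{n+1}}$. For such $n$, join the critical value to $\infty$ by an arc outside $K_{u_{n+1}}$. The two inverse branches of $f_{u_n}$ on the complement of the arc split $K_{u_n}$ into two disjoint compact pieces, each mapped onto $K_{u_{n+1}}$. By compactness, every choice of one piece at each of these times is realized by the orbit of some point of $K_u$. Points in the same component of $K_u$ realize the same choice.
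\end{proof}

It remains to find escaping critical points. They occur close to the degenerate fiber. Here $c(u)$ is the critical point of $f_u$, given by \eqref{e:crit} also for complex $\alpha$.

\begin{lemma}\label{l:escape}
The set of $u$ with $c(u)\in W^s_u(\infty)$ has positive measure.
\end{lemma}

\begin{proof}
Let $u=1/4+\delta$ and $z_k=f^k_u(c(u))$. We claim that for some $k$,
\begin{equation}\label{e:large}
\liminf_{\delta\downarrow0}\delta|z_k|>2C_R .
\end{equation}
Then for small $\varepsilon$ we have $|z_k|>2C_R/\varepsilon$ whenever $0<\delta<\varepsilon$. By \eqref{e:tail}, the set of $u$ with $R(u_k)>2C_R/\varepsilon$ has measure at most $\varepsilon/2$. So $|z_k|>R(u_k)$ on a set of positive measure, as required.

If $L$ is even, then $z_1\sim1/(4a(u))$ and $a(u_1)\to\pm\alpha$. So $|z_2|$ is of order $\delta^{-2}$, and \eqref{e:large} holds with $k=2$.

If $L$ is odd, then $a(u_k)\to0$ and $a(u_{k+1})/a(u_k)\to\ell\coloneqq(-1)^{(L-1)/2}L$ as $\delta\to0$. Hence $a(u_k)z_k$ tends to $Z_k$, where
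\[
Z_0=\tfrac12,\qquad Z_{k+1}=\ell Z_k(1-Z_k).
\]
This map is conjugate to $w^2+\ell(2-\ell)/4$. As $\ell\le-3$ or $\ell\ge5$, the constant term is less than $-2$, so the critical orbit $Z_k$ tends to $\infty$. The recursion then gives $|Z_k|/L^k\to\infty$. Since $|a(u_k)|\le2\pi|\alpha|L^k\delta$, inequality \eqref{e:large} holds for large $k$.
\end{proof}

\section{The likely limit set}\label{s:lls}

Throughout this section $L\ge3$. Let $\X\subset\T\times\C$ be the set of points whose orbit never enters the local basins of Lemma~\ref{l:loc}:
\[
\X\coloneqq\big\{(u,z) : |z_n|\ge r(u_n),\ |z_n-1|\ge r(u_n),\ |z_n|\le R(u_n)\text{ for all }n\ge0\big\}.
\]
It is measurable and forward invariant, and every point outside it lies in one of the three basins. For almost every $u$ the slice $\X_u$ is a compact subset of $\C\setminus\{0,1\}$. Our aim is to show that $\X$ is a null set.

A real-analytic function $\gamma:I\to\C$ on an open interval is called a \emph{surviving curve} if $\gamma(t)\in\X_t$ for almost every $t\in I$. Integer translates of a surviving curve are surviving. So is its image
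\[
T\gamma(t)\coloneqq f_{t/L}\big(\gamma(t/L)\big),\qquad t\in LI .
\]
Applying these two operations, we may always arrange that $0\in I$.

We first show that for real $\alpha$ almost all orbits in $\X$ approach the real axis, in the following sense.

\begin{lemma}\label{l:koebe}
Let $\alpha$ be real. Then $\min\{|\im z_n|,\,1/R(u_n)\}\to0$ for almost every $(u,z)\in\X$.
\end{lemma}

\begin{proof}
Let $u$ be typical, and let $z$ be a density point of $\X_u$ such that no $z_n$ is real. By Fubini's theorem this covers almost all of $\X$. Suppose that for some $\varepsilon>0$ there is an infinite set $\mathcal N$ of times $n$ with $|\im z_n|\ge\varepsilon$ and $R(u_n)\le1/\varepsilon$. At these times $|z_n|\le1/\varepsilon$ and $|a(u_n)|\ge\varepsilon$.

Put $d_k\coloneqq f'_{u_k}(z_k)$. Then $\im z_{k+1}=\re d_k\cdot\im z_k$ and $\im d_k=-2a(u_k)\im z_k$. Therefore
\[
|(f^n_u)'(z)|\,\frac{|\im z|}{|\im z_n|}=\prod_{k<n}\frac{|d_k|}{|\re d_k|}.
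\]
All factors are at least $1$. For $k\in\mathcal N$ they are bounded away from $1$, since $|\im d_k|\ge2\varepsilon^2$ and $|d_k|\le 3+4/\varepsilon$. So $|(f^n_u)'(z)|\to\infty$ along $\mathcal N$.

Passing to a subset of $\mathcal N$, we may assume that $z_n\in\HH$, say. All critical values of $f^n_u$ are real, so there is a univalent inverse branch $g_n:\HH\to\C$ with $g_n(z_n)=z$. Fix a closed disc $D\subset\HH\cap\{|w|>1/\varepsilon\}$. For $n\in\mathcal N$ it is disjoint from $\X_{u_n}$, so $g_n(D)$ is disjoint from $\X_u$. The points $z_n$ and the disc $D$ lie in a fixed compact subset of $\HH$. By Koebe's distortion theorem, there is a constant $C$ such that $g_n(D)$ lies within distance $C|g_n'(z_n)|$ of $z$ and has area at least $|g_n'(z_n)|^2/C$. As $g_n'(z_n)\to0$, the point $z$ is not a density point of $\X_u$, a contradiction.
\end{proof}

The next lemma takes the place of a cone condition. Iterates of a horizontal line may oscillate wildly in some places, but a count of degrees shows that they do so on only a small proportion of the circle.

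\begin{lemma}\label{l:exist}
If $\{u:(u,z)\in\X\}$ has positive measure for some $z\in\C$, then there is a surviving curve. If $\alpha$ is real and $\X$ has positive volume, then there is a real-valued surviving curve.
\end{lemma}

\begin{proof}
Fix $z$ and a set $B\subset\T$ with $|B|>0$ and $B\times\{z\}\subset\X$. For the second statement, Lemma~\ref{l:koebe} and the theorems of Fubini and Egorov allow us to choose them so that the convergence in Lemma~\ref{l:koebe} is uniform for $u\in B$.

The function $z_n(u)=f^n_u(z)$ is a trigonometric polynomial in $u$. Its degree is at most $L^n$, by induction, since $2L^n+L^n\le L^{n+1}$. So on the cylinder $\C/\Z$ it is either constant or takes each value at most $2L^n$ times.

Fix an integer $M>8/|B|$ and divide $\T$ into the intervals $[j,j+1]/(ML^n)$. The open discs having these intervals as diameters are disjoint. Give the sphere total area $1$. The areas of the images of the discs under $z_n$ add up to at most $2L^n$, so at most $4L^n$ of these images have area larger than $1/2$. The corresponding intervals have total length at most $4/M<|B|/2$.

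By Lebesgue's density theorem there are $\varepsilon_n\to0$ such that, for large $n$, the intervals in which $B$ has density at least $1-\varepsilon_n$ have total length at least $|B|/2$. So one of them, say $I_n$, has a disc whose image has area at most $1/2$.

Along a subsequence we have $\sum\varepsilon_n<\infty$ and $L^nI_n=k_n+I$, where $k_n\in\Z$ and $I$ is a fixed interval of length $1/M$. On the disc with diameter $I$ define
\[
\gamma_n(t)\coloneqq z_n\big((k_n+t)/L^n\big).
\]
Each $\gamma_n$ omits half of the sphere. It therefore omits three points whose mutual spherical distances exceed an absolute constant. After composition with M\"obius maps from a compact family these points become $0,1,\infty$, so by Montel's theorem the $\gamma_n$ form a normal family. Along a further subsequence they converge to a function $\gamma$ that is holomorphic or identically $\infty$.

By the Borel--Cantelli lemma, almost every $t\in I$ satisfies $(k_n+t)/L^n\in B$ for all large $n$ in the subsequence. Then $\gamma_n(t)\in\X_t$, and so $\gamma(t)\in\X_t$ by compactness. Hence $\gamma$ is a surviving curve on the interior of $I$. In the real case we also have $\min\{|\im\gamma_n(t)|,1/R(t)\}\to0$ for these $t$. So $\gamma$ is real almost everywhere on $I$, and hence everywhere.
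\end{proof}

\begin{lemma}\label{l:noreal}
If $\alpha$ is real, there is no real-valued surviving curve.
\end{lemma}

\begin{proof}
Let $\gamma$ be such a curve, defined near $0$. We show that there is $p\in\{0,1,\infty\}$ with $T^n\gamma(t)\to p$ for all small $t$. This is a contradiction, because for almost every $t$ these values lie in the compact set $\X_t\subset\C\setminus\{0,1\}$.

There are three cases for the real orbit $T^n\gamma(0)=f_0^n(\gamma(0))$. If it tends to $0$, we apply Lemma~\ref{l:incl}. If it tends to $\infty$, then $|T^m\gamma|\ge1/\rho$ on a small interval around $0$ for some $m$. By \eqref{e:near0}, $|T^{m+n}\gamma|\ge2^n/\rho$ on that interval.

Otherwise $T^m\gamma(0)=1$ for some $m$, so that $|T^m\gamma(t)-1|\le C|t|$ for small $t$. The multiplier of $f_0$ at $1$ is $1-\alpha<3\le L$. So there is $\nu'<L$ with $|f_u(z)-1|\le\nu'|z-1|$ for $(u,z)$ near $(0,1)$. By induction, $|T^{m+n}\gamma(t)-1|\le C(\nu'/L)^n|t|$ on a fixed small interval around $0$.
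\end{proof}

For general $\alpha$ we pass to a second limit. Put $\sigma\coloneqq1/(L-2)$, so that $2\sigma+1=L\sigma$.

\begin{lemma}\label{l:entire}
Let $\gamma$ be a surviving curve defined near $0$. The holomorphic extensions of the curves $T^n\gamma$ have a subsequence that converges locally uniformly on $\C$. Every such limit $\Gamma$ is a surviving curve on $\R$ and satisfies
\begin{equation}\label{e:type}
|\Gamma(t)|\le C_0e^{2\pi\sigma|\im t|},\qquad t\in\C,
\end{equation}
where $C_0$ depends only on $\alpha$ and $L$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ so that $\gamma$ is surviving on $(-\delta,\delta)$ and holomorphic near the disc $|t|\le\delta$. Then $T^n\gamma$ is holomorphic near the disc $|t|\le S_n\coloneqq\delta L^n$. Write $y=\im t$. As $|\alpha|<2$, we have
\[
|f_t(z)|\le5e^{2\pi|y|}\max\{1,|z|\}^2 .
\]
So the functions $h_n\coloneqq\ln5+\ln^+|T^n\gamma|$ satisfy $h_{n+1}(Lt)\le2h_n(t)+2\pi|y|$. With $A\coloneqq\max_{|t|\le\delta} h_0$, induction gives
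\[
\ln^+|T^n\gamma(t)|\le2^nA+2\pi\sigma|y|\quad\text{for }|t|\le S_n .
\]

On the real diameter we have the better bound $\ln^+|T^n\gamma|\le\ln R$ almost everywhere. By \eqref{e:tail}, $\ln R$ is integrable over $\T$. Let $P$ be its Poisson integral in $\HH$, extended to the lower half-plane by reflection. The function $\ln^+|T^n\gamma|-2\pi\sigma|y|$ is continuous on each closed half-disc and subharmonic inside it. In the upper half-disc the harmonic measure of the semicircle is $\frac2\pi\arg\frac{S_n+t}{S_n-t}$, which is at most $C|t|/S_n$ for $|t|\le S_n/2$. The maximum principle in the two half-discs gives
\[
\ln^+|T^n\gamma(t)|\le2\pi\sigma|y|+P(t)+C\,2^nA\,|t|/S_n\quad\text{for }|t|\le S_n/2,\ y\neq0 .
\]
The last term tends to $0$ locally uniformly, because $L>2$.

The integral of $P$ over any non-real horizontal segment of length one is $\int_\T\ln R$. The sub-mean value inequality on the disc of radius one around $t$ therefore yields
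\[
\ln^+|T^n\gamma(t)|\le2\pi\sigma(|y|+1)+\frac4\pi\int_\T\ln R+o(1),
\]
locally uniformly in $t\in\C$. This proves normality and \eqref{e:type}. The limits are surviving because the slices $\X_t$ are closed.
\end{proof}

The \emph{spectrum} of a bounded function on $\R$ is the support of its distributional Fourier transform, normalized so that $e^{2\pi i\xi t}$ has spectrum $\{\xi\}$. By the Paley--Wiener--Schwartz theorem \cite[Theorem~7.3.1]{Hor}, an entire function bounded by $Ce^{2\pi\xi|\im t|}$ has spectrum in $[-\xi,\xi]$.

\begin{lemma}\label{l:gap}
If $L\ge5$, there is no surviving curve.
\end{lemma}

\begin{proof}
Suppose there is one, and let $\Gamma$ be a limit as in Lemma~\ref{l:entire}. Each $T^m\Gamma$ is again such a limit, so it satisfies \eqref{e:type} with the same constant. The functions $w_m(t)\coloneqq T^m\Gamma(L^mt)$ are bounded by $C_0$ on $\R$ and satisfy
\[
w_{m+1}(t)-w_m(t)=\alpha\cos(2\pi L^mt)\,w_m(t)\big(1-w_m(t)\big).
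\]
The spectrum of $w_m(1-w_m)$ lies in $[-2\sigma L^m,2\sigma L^m]$, and the cosine shifts it by $\pm L^m$. Put $\beta\coloneqq1-2\sigma$, and note that $\beta\ge\sigma$ with equality only for $L=5$. Then $w_{m+1}-w_m$ has no spectrum in $(-\beta L^m,\beta L^m)$. Let $w_\infty\in L^\infty(\R)$ be a weak-$*$ accumulation point of the $w_m$. Summing the increments, we find for every $m$ that
\begin{equation}\label{e:gap}
w_\infty-w_m\text{ has no spectrum in }(-\beta L^m,\beta L^m).
\end{equation}

Let $t_0$ be a Lebesgue point of $w_\infty$, with value $c_0$, and put $k_m\coloneqq\lfloor L^mt_0\rfloor$. The functions $w_\infty((k_m+t)/L^m)$ are uniformly bounded and converge to $c_0$ in $L^1_{\mathrm{loc}}$. The functions
\[
w_m\big((k_m+t)/L^m\big)=T^m\Gamma(k_m+t)
\]
are surviving and satisfy \eqref{e:type}. Along a subsequence they converge locally uniformly to a surviving curve $G$ that satisfies \eqref{e:type}. Along the same subsequence, $w_{m+1}((k_m+t)/L^m)$ converges to $\tilde G(t)\coloneqq f_t(G(t))$. These convergences are bounded on $\R$, so they hold in the sense of tempered distributions. Applying \eqref{e:gap} with $m$ and with $m+1$, we conclude that
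\[
G-c_0\text{ has no spectrum in }(-\beta,\beta),\qquad \tilde G-c_0\text{ has no spectrum in }(-L\beta,L\beta).
\]
On the other hand, $G-c_0$ has spectrum in $[-\sigma,\sigma]$.

If $L\ge6$, it follows that $G\equiv c_0$. Then $\tilde G-c_0=c_0(1-c_0)\,a$. As $L\beta>1$, this forces $c_0\in\{0,1\}$.

If $L=5$, then $\sigma=\beta=1/3$ and the bounded function $G-c_0$ has spectrum in $\{\pm1/3\}$. With $q\coloneqq e^{2\pi it/3}$ we thus have
\[
G=c_0+c_+q+c_-q^{-1},\qquad \tilde G=G+\tfrac\alpha2(q^3+q^{-3})\,G(1-G).
\]
Since $L\beta=5/3$, the coefficients of $q$, $q^{-1}$, $q^3$ and $q^4$ in $\tilde G$ vanish. This gives
\[
c_+=\tfrac\alpha2c_-^2,\qquad c_-=\tfrac\alpha2c_+^2,\qquad c_0(1-c_0)=2c_+c_-,\qquad c_+(1-2c_0)=0 .
\]
If $c_+\ne0$, the last two equations give $c_+c_-=1/8$, and the first two give $c_+c_-=4/\alpha^2$. Then $\alpha^2=32$, contrary to $|\alpha|<2$. So $c_+=c_-=0$, and again $c_0\in\{0,1\}$.

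In both cases $G\equiv0$ or $G\equiv1$. Neither of these is a surviving curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(4)]
For $L\ge5$, Lemmas~\ref{l:exist} and~\ref{l:gap} show that $\{u:(u,z)\in\X\}$ is a null set for every $z\in\C$, while $z=\infty$ is fixed. For real $\alpha$ and $L\ge3$, Lemmas~\ref{l:exist} and~\ref{l:noreal} show that $\X$ is a null set. In both cases the union of the basins has full measure. Each basin has positive measure, and almost every point of $W^s(p)$ has $\omega$-limit set $\T\times\{p\}$. This identifies the likely limit set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(5)]
Almost every $u$ is typical and has a slice $\X_u$ of zero area. Fix such a $u$. By typicality, the union of the three sets $W^s_u(p)$ equals $\Ch\setminus\X_u$. By Lemma~\ref{l:loc} convergence is locally uniform on this open set, so it is contained in $\mathcal F_u$.

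Conversely, let $\{f^n_u\}$ be normal on a disc $D$. As $\X_u$ has zero area, $D$ contains an open set on which $f^n_u\to p$ for some $p\in\{0,1,\infty\}$. By the identity theorem every limit function on $D$ equals $p$, so $D\subset W^s_u(p)$. Hence $\mathcal F_u=\Ch\setminus\X_u$ and $\mathcal J_u=\X_u$.
\end{proof}

\section{Open problems}\label{s:open}

Parts (4) and (5) of Theorem~\ref{t:main} remain unproved in two situations.

For $L=3,4$ and non-real $\alpha$, Lemmas~\ref{l:exist} and~\ref{l:entire} still apply. They reduce the problem to excluding surviving curves that are entire and satisfy \eqref{e:type}. But now $1-2\sigma\le0$, so the spectral gap is closed. An argument that ignores the size of $\alpha$ cannot be expected to work. For $L=3$ and $\alpha=8$ the graph of $\sin^2(\pi u)$ is an additional invariant curve, since
\[
\sin^2(3\pi u)=\sin^2(\pi u)+8\cos(2\pi u)\sin^2(\pi u)\cos^2(\pi u).
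\]

For $L=2$, the degree of $u\mapsto f^n_u(z)$ is in general $n2^{n-1}$. The count in Lemma~\ref{l:exist} then gives control only on intervals of length comparable to $2^{-n}/n$, which is not enough to produce a limit curve. We see no dynamical reason for either restriction.

\begin{conjecture}
The union of the three basins has full measure for every $L\ge2$ and every $\alpha$ with $\lambda(\alpha)<0$.
\end{conjecture}

\appendix

\section{Calculations with the multipliers}\label{s:app}

Every $\alpha\ne0$ can be written as $\alpha=2s/(1+s^2)$ with $0<|s|\le1$. Then
\begin{equation}\label{e:factor}
1+a(u)=\frac{(1+se^{2\pi iu})(1+se^{-2\pi iu})}{1+s^2}.
\end{equation}
The first lemma extends \cite[Lemmas~A.1 and~A.2]{FHS} beyond $|\alpha|<1$.

\begin{lemma}\label{l:lyap}
We have $\lambda(\alpha)=-\ln|1+s^2|$. If $\lambda(\alpha)<0$, then $|1+\alpha|<1$ or $|1-\alpha|<1$. For real $\alpha$, we have $\lambda(\alpha)<0$ if and only if $0<|\alpha|<2$.
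\end{lemma}

\begin{proof}
The formula follows from \eqref{e:factor} and Jensen's formula. Suppose that $|1+s^2|>1$, and put $x=\re s$. As $\re s^2=2x^2-|s|^2$, we get $4x^2>2|s|^2-|s|^4\ge|s|^4$. So for one choice of sign,
\[
|1\pm s|^2=1-2|x|+|s|^2<1<|1+s^2| .
\]
Now use $1\pm\alpha=(1\pm s)^2/(1+s^2)$. For real $\alpha$ with $0<|\alpha|\le1$ the number $s$ is real, so $\lambda(\alpha)<0$. For real $\alpha$ with $|\alpha|>1$ we have $|s|=1$ and $\lambda(\alpha)=\ln|\alpha/2|$. Finally $\lambda(0)=0$.
\end{proof}

If $\alpha$ is not real, then $|s|<1$. By \eqref{e:factor}, the function $1+a$ then has the smooth, even and periodic logarithm
\begin{equation}\label{e:phi}
\phi(u)\coloneqq-\log(1+s^2)-2\sum_{m\ge1}\frac{(-s)^m}{m}\cos(2\pi mu).
\end{equation}
The following lemma replaces the non-resonance conditions of \cite{FHS}. Its proof uses the classical Fourier obstruction to solving a cohomological equation over $E$; compare \cite{Kac}.

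\begin{lemma}\label{l:dense}
Let $\alpha$ be neither real nor purely imaginary, and let $H$ be given by \eqref{e:H}. Then the numbers $H(j)$, $j\in\Z$, generate a dense subgroup of $\C$.
\end{lemma}

\begin{proof}
Otherwise there is a nonzero real-linear map $\ell:\C\to\R$ with $\ell(H(j))\in\Z$ for all $j$. Put $h\coloneqq\ell\circ H$ and $\psi\coloneqq\ell\circ(\phi-\phi(0))$. The function $h$ is continuous and even, and
\begin{equation}\label{e:cob}
h(Lt)-h(t)=\psi(t).
\end{equation}
As $\psi$ has period one, $h(t+1)-h(t)=h(L^m(t+1))-h(L^mt)$ for all $m\geq 0$. The right-hand side is an integer if $L^mt\in\Z$. So the continuous function $h(t+1)-h(t)$ is integer-valued on a dense set, and hence constant. It vanishes at $t=-1/2$, so $h$ has period one.

Let $m\ge1$ not be divisible by $L$. Comparing Fourier coefficients in \eqref{e:cob} gives
\[
\sum_{k=0}^K\hat\psi(L^km)=-\hat h(L^Km)\to0\quad\text{as }K\to\infty .
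\]
By \eqref{e:phi} we have $\hat\psi(n)=-\ell((-s)^n)/n$ for $n\ge1$. Therefore
\[
\ell\big((-s)^m\big)=-\sum_{k\ge1}L^{-k}\,\ell\big((-s)^{L^km}\big)=O(|s|^{2m}).
\]
With $\omega\coloneqq-s/|s|$, it follows that $\ell(\omega^m)\to0$ as $m\to\infty$ through integers not divisible by $L$.

Put $d=1$ if $L\ge3$ and $d=2$ if $L=2$. There are infinitely many $m$ such that $L$ divides neither $m$ nor $m+d$. If $\omega^d$ were not real, the pairs $(\omega^m,\omega^{m+d})$ would be rotations of a fixed real basis of $\C$, and $\ell$ would vanish. So $s^2$ is real. Then $\alpha=2s/(1+s^2)$ is real or purely imaginary, a contradiction.
\end{proof}

Purely imaginary values of $\alpha$ are excluded by \eqref{e:norm}, so the lemma covers all non-real $\alpha$ considered in Section~\ref{s:main}.

\end{document}
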